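\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\rt}{\mathrm{root}}
\newcommand{\CPLS}{\mathrm{CPLS}}
\newcommand{\OP}{\mathrm{OP}}

\title{Sum-of-Squares over the Fourier basis does not simulate Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all large $n$ we construct a $5$-CNF that has a Resolution refutation of size $n^{O(1)}$, but whose Sum-of-Squares refutations over $\{+1,-1\}$ variables need $2^{n/2}$ monomials, whatever their coefficients. Hence neither of the bases $\{0,1\}$ and $\{+1,-1\}$ simulates the other in Sum-of-Squares. This extends Mouli's separation from Polynomial Calculus to a stronger proof system, and from logarithmic to constant width. For Polynomial Calculus itself we raise the separation on $N$ variables from $2^{\Omega(\sqrt N)}$ to $2^{\Omega(\sqrt{N\log N})}$, over every field of characteristic other than $2$. This exponent is within a factor $O(\log N)$ of the best possible.
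\end{abstract}

\section{Introduction}

The number of monomials in an algebraic proof depends on whether truth values are written in the Boolean basis $\{0,1\}$ or in the Fourier basis $\{+1,-1\}$. In the Fourier basis a parity is one monomial, so Tseitin formulas have short refutations in Polynomial Calculus (PC) \cite{cei} and in Sum-of-Squares (SOS). Over $\{0,1\}$ they need exponential size even in SOS \cite{parity,ah}. Lower bounds over the Fourier basis were proposed in \cite{imp} as a step towards $\mathsf{AC}^0[p]$-Frege. Sokolov \cite{sok} obtained them for both PC and SOS, and Dahiya, Mahajan and Mouli \cite{dmm} added a lifting theorem for PC. The formulas in these lower bounds are also hard for Resolution.

Answering a question of Sokolov and Razborov, Mouli \cite{mouli} showed that the Fourier basis can be the weaker one for PC. His theorem gives CNFs of width $O(\log N)$ on $N$ variables that have polynomial-size Resolution refutations and need PC size $2^{\Omega(\sqrt N)}$ over $\{+1,-1\}$. It does not cover SOS, which is stronger than real PC in either basis \cite{berk,sok}. It also leaves open constant width and the best exponent. We know of no later progress on these questions. The recent lower bounds of \cite{braun,pang} concern systems that contain Resolution, so their hard formulas cannot give such a separation. Here we settle the cases of SOS and of constant width, and we improve the exponent.

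Our main formula is a lifted instance of the coloured polynomial local search principle \cite{kst,thapen}, on a graph made of many stages. We show that in a sparse refutation a certain norm must double at every stage. On the other hand, a sparse refutation omits some Fourier character, and this limits the total growth. Forcing growth stage by stage is an idea of G\"o\"os et al.\ \cite{goos}, who used it to bound Sherali--Adams coefficients. Extending expectations polynomially to impossible counts goes back to Grigoriev \cite{knap}, and Potechin \cite{pot} used such extrapolation for the ordering principle. Our results are the following.

\begin{theorem}\label{main}
For all large $n$ there is a $5$-CNF on $O(n^9\log n)$ variables that has a Resolution refutation of length $O(n^{10}\log n)$, while each of its SOS refutations over $\{+1,-1\}$ has size at least $2^{n/2}$. It also requires size $2^{\Omega(n)}$ in real PC over $\{+1,-1\}$.
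\end{theorem}

Over $\{0,1\}$ with twin variables, both PC and SOS simulate Resolution \cite{abrw,berk}. Together with Tseitin formulas, Theorem~\ref{main} therefore makes the two bases incomparable for SOS.

\begin{theorem}\label{pc}
For every large power of two $n$ there is a CNF of width $O(\log n)$ on $N=\Theta(n^2\log n)$ variables with a Resolution refutation of length $n^{O(1)}$ and the following property. Over any field of characteristic other than $2$, its PC refutations over $\{+1,-1\}$ have size at least $n^{n/20}=2^{\Omega(\sqrt{N\log N})}$.
\end{theorem}

A CNF of width $O(\log N)$ with a polynomial-size PC refutation over $\{0,1\}$ has one of degree $O(\sqrt{N\log N})$ \cite{ips}. It therefore has one of size $2^{O(\sqrt{N\log N}\,\log N)}$ in either basis \cite{cei}. So the exponent in Theorem~\ref{pc} can be improved by at most a factor $O(\log N)$. We have not optimized the polynomials in either theorem, and our Resolution refutations are polynomially longer than those of \cite{mouli}.

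\section{Preliminaries}

We write true as $-1$ and false as $+1$. Polynomials are multilinear and are multiplied modulo $x^2=1$. The twin of a variable $x$ is just $-x$, so twin variables do not help. For a clause $C$, let $f_C$ be the polynomial that equals $1$ where $C$ is false and $0$ elsewhere. Its constant term is nonzero. Logarithms are to base $2$.

\begin{definition}[PC and SOS over $\{+1,-1\}$]
A PC refutation of a CNF is a sequence of polynomials ending in $1$. Each of them is some $f_C$, a linear combination of two earlier ones, or an earlier one times a variable. Its size is the total number of monomials in the sequence.

An SOS refutation is an identity of real polynomials
\[ -1=\sum_C P_Cf_C+\sum_k Q_k^2 . \]
Its size is the total number of monomials in the $P_C$ and the $Q_k$.
\end{definition}

\begin{lemma}[\cite{berk,sok}]\label{sim}
A real PC refutation of size $S$ yields an SOS refutation of size $O(S^2)$.
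\end{lemma}
\begin{proof}
We have $(xP)^2=P^2$ and $-(aP+bQ)^2=-2a^2P^2-2b^2Q^2+(aP-bQ)^2$. By induction, for every line $P$ the polynomial $-P^2$ is a nonnegative combination of the polynomials $-f_C^2$ for the clauses used and of one square $(aP'-bP'')^2$ per addition step. Apply this to the last line.
\end{proof}

The variables of our formulas are partitioned into \emph{blocks}. A clause or monomial \emph{touches} a block if it contains one of its variables.

\begin{definition}[Keyed substitution]
A keyed substitution gives each block a \emph{key} of $k$ new bits and a set of new \emph{data} variables. For each value of the key, it maps the variables of the block to literals on distinct data variables. Each clause $C$ is replaced by one clause for each value $\kappa$ of the keys of the blocks it touches. That clause says that the keys differ from $\kappa$ or the image of $C$ under $\kappa$ holds.
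\end{definition}

\begin{lemma}\label{keyed}
Suppose $F$ has a Resolution refutation of length $s$ in which every clause touches at most two blocks. Then any keyed substitution of $F$ has a refutation of length $O(8^ks)$.
\end{lemma}
\begin{proof}
We derive all the replacements of each clause in turn. A step involves at most three blocks, and we repeat it for each value of their keys. Then we resolve away the key bits of the blocks that the conclusion does not touch.
\end{proof}

\begin{lemma}\label{markov}
Let $h$ be a real polynomial of degree at most $2n$, and let $r=16n^2$. If $0\le h(K)\le m$ for $K=1,\dots,r$, then $h(0)\ge -m/2$.
\end{lemma}
\begin{proof}
Let $H$ be the maximum of $|h-m/2|$ on $[0,r]$. Markov's inequality for polynomials gives $|h'|\le 2(2n)^2H/r=H/2$ on this interval. Every point of the interval is within distance $1$ of $\{1,\dots,r\}$. So $H\le m/2+H/2$, that is, $H\le m$.
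\end{proof}

\section{Proof of the main theorem}

\subsection{The tautology}

Throughout this section and the next, $n$ is large and
\[ c=2n,\qquad r=16n^2,\qquad b=5r,\qquad D=(2n+1)(n+2),\qquad L=30n\lceil\log n\rceil . \]

\begin{definition}[The graph]
There are \emph{bags} $B_0,\dots,B_L$. The bag $B_0$ consists of the root, and every other bag has $b$ nodes. Each $e\in B_i$ with $i<L$ has its own \emph{link}, also called $e$. The link consists of layers $0,\dots,D$, each with $b$ nodes in positions $1,\dots,b$.
\begin{itemize}
\item Layer $0$ consists of $e$, in position $1$, and $b-1$ new \emph{spare} nodes.
\item Layers $1,\dots,D-1$ consist of new nodes.
\item Layer $D$ is $B_{i+1}$, the \emph{end bag} of the link.
\end{itemize}
Every node of layer $t<D$ has an edge to every node of layer $t+1$. The sinks of the graph are the nodes of $B_L$.
\end{definition}

The formula says that the root has no colour, that every sink has a colour, and that every other node has all the colours of some successor.

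\begin{definition}[$\CPLS_n$]
The \emph{options} of a sink are the colours in $[c]$, and those of any other node are its successors. Number the options of $v$ by $1,\dots,m_v$. The block of $v$ consists of variables $y_{v,a}$ for $a\in[c]$, $p_{v,k}$ for $1\le k\le m_v$, and $z_{v,k}$ for $0\le k\le m_v$. The clauses are
\begin{align*}
&\neg y_{\rt,a} &&\text{for } a\in[c],\\
&\neg p_{v,k}\vee\neg y_{u,a}\vee y_{v,a} &&\text{for $a\in[c]$, where $u$ is the $k$-th successor of $v$},\\
&\neg p_{v,a}\vee y_{v,a} &&\text{for sinks $v$ and } a\in[c],\\
&z_{v,0},\quad \neg z_{v,k-1}\vee p_{v,k}\vee z_{v,k},\quad \neg z_{v,m_v} &&\text{for all $v$ and } 1\le k\le m_v .
\end{align*}
The formula $\CPLS_n^*$ is the keyed substitution in which each block has a one-bit key and two copies of its variables, and the key selects the copy to be used.
\end{definition}

The graph has $O(LDb^2)=O(n^7\log n)$ nodes. Hence $\CPLS_n^*$ is a $5$-CNF on $O(n^9\log n)$ variables. The refutation below is the usual one for this principle \cite{thapen}.

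\begin{lemma}\label{short}
$\CPLS_n^*$ has a Resolution refutation of length $O(n^{10}\log n)$.
\end{lemma}
\begin{proof}
In $\CPLS_n$ we derive $C_v=\bigvee_a y_{v,a}$ for every $v$, starting at the sinks. For a sink, resolve the clauses $\neg p_{v,a}\vee y_{v,a}$ with the last group of clauses. For any other node, if $u$ is its $k$-th successor, then $c$ steps turn $C_u$ into $\neg p_{v,k}\vee C_v$. The last group of clauses then gives $C_v$. Finally, $C_{\rt}$ contradicts the first group. This takes $O(bc)$ steps per node, and every clause touches at most two blocks. Apply Lemma~\ref{keyed}.
\end{proof}

The clauses $C_v$ touch a single block, so counting blocks cannot by itself give a lower bound. Our notion of special degree also forbids one character.

\begin{definition}[Tame monomials]
For each block $v$ touched by a monomial of $\CPLS_n$, let $\alpha_v\in\F_2^c$ mark the variables $y_{v,a}$ that the monomial contains. Given a nonzero $g\in\F_2^c$, the monomial is \emph{$g$-tame} if it touches at most $n$ blocks and no subfamily of the $\alpha_v$ sums to $g$.
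\end{definition}

\begin{theorem}[Special degree lower bound]\label{special}
For every nonzero $g$, there is no SOS refutation of $\CPLS_n$ in which all monomials of the $P_C$ and the $Q_k$ are $g$-tame.
\end{theorem}

Section~\ref{sec:special} proves this theorem. We first derive the size bound from it.

\subsection{From size to special degree}

The argument combines Sokolov's quadratic terms and splitting \cite{sok} with a random choice of keys, as in \cite{dmm}.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{sim} and~\ref{short}, only the SOS bound remains. Suppose $\CPLS_n^*$ has an SOS refutation of size $S<2^{n/2}$. Let $T$ consist of the monomials of the $P_C$, together with all products of two monomials from the same $Q_k$. Then $|T|\le S^2<2^n$.

Fix the keys uniformly at random, and call the variables of the unselected copies \emph{idle}. A monomial with data variables from more than $n$ blocks is free of idle variables with probability less than $2^{-n}$. So we can fix the keys so that each member of $T$ without idle variables has data variables from at most $n$ blocks. Let $T'$ be the set of these members with the key bits deleted. Identify the selected copies with the variables of $\CPLS_n$. Each clause polynomial has now become $0$ or a clause polynomial of $\CPLS_n$.

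Write $Q_k=\sum_\mu\mu\, Q_{k,\mu}$, where $\mu$ ranges over monomials in the idle variables and $Q_{k,\mu}$ has no idle variable. Average the refutation over the idle variables. This replaces $Q_k^2$ by $\sum_\mu Q_{k,\mu}^2$, and deletes from each $P_C$ the monomials with an idle variable. Now multiply each nonzero $Q_{k,\mu}$ by one of its own monomials, which does not change its square. The result is an SOS refutation of $\CPLS_n$ whose multipliers and squared polynomials have all their monomials in $T'$.

Each member of $T'$ gives at most $2^n$ sums of vectors $\alpha_v$, one of which is $0$. Since $|T'|2^n<2^c$, some nonzero $g$ is not among these sums. All members of $T'$ are then $g$-tame, contradicting Theorem~\ref{special}.
\end{proof}

\section{Proof of the special degree lower bound}\label{sec:special}

Fix $g\ne0$, and suppose that a refutation as in Theorem~\ref{special} exists. We first average out the interiors of the links. We then build linear functionals that sample from urns with negative multiplicities. Finally, we prove two incompatible bounds on these functionals.

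\subsection{Preliminaries}

For $\alpha,y\in\F_2^c$ put $\chi_\alpha(y)=(-1)^{\langle\alpha,y\rangle}$. The all-ones vector is written $*$ and called \emph{blank}. A \emph{cell} is a bag node or a spare node. There are $W\le Lb^2$ cells.

\begin{definition}[Patterns]
A \emph{pattern} $x$ assigns a value $x(v)\in\F_2^c$ to each cell $v$, with $x(\rt)=0$. A link is \emph{balanced} in $x$ if its layer $0$ and its end bag carry the same multiset of values. The pattern is balanced if all links are.

A function of patterns has \emph{degree} at most $k$ if it is a sum of functions that each depend on at most $k$ cells. It is \emph{tame} if it is a linear combination of products
\[ \psi(x)\,\chi_{\alpha_1}(x(v_1))\cdots\chi_{\alpha_k}(x(v_k)), \]
where $\psi$ depends on at most $n-k$ cells, all in $B_L$, and no subfamily of $\alpha_1,\dots,\alpha_k$ sums to $g$. The cells $v_j$ may repeat.
\end{definition}

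Tame functions have degree at most $n$. For vector-valued functions these notions apply coordinatewise, and $|\cdot|$ is the Euclidean norm.

\begin{lemma}\label{link}
There are a tame vector-valued function $q$ and tame functions $\bar P_v$ such that every balanced pattern $x$ satisfies
\begin{equation}\label{identity}
1+|q(x)|^2+\sum_{v\in B_L}\mathbf 1[x(v)=0]\,\bar P_v(x)=0 .
\end{equation}
\end{lemma}

\begin{proof}
We turn a balanced $x$ into a random assignment. For a link $e$, let $A_e(u)$ and $Y_e(u)$ be the values in position $u$ of layer $0$ and of the end bag. Let $\sigma_{e,0}$ be the identity, and fix a permutation $\sigma_{e,D}$ of $[b]$ with $Y_e\circ\sigma_{e,D}=A_e$. For $0<t<D$, let the $\sigma_{e,t}$ be independent uniform permutations.

The node in position $\sigma_{e,t}(u)$ of layer $t$ gets the colour vector $A_e(u)$. If $t<D$, it chooses the successor in position $\sigma_{e,t+1}(u)$. A sink chooses its first colour, or option $1$ if it has no colour. If $v$ chooses option $k$, then $p_{v,j}$ is true exactly for $j=k$, and $z_{v,j}$ is true exactly for $j<k$.

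The only false clauses are $\neg p_{v,1}\vee y_{v,1}$ for the sinks $v$ with $x(v)=0$. Let $P_v$ be the multiplier of this clause, and let $Q=(Q_k)_k$. Taking expectations in the refutation gives
\[ 1+\E|Q|^2+\sum_{v\in B_L}\mathbf 1[x(v)=0]\,\E P_v=0 . \]

For a set $S$ of pairs $(e,t)$ with $0<t<D$, consider the Efron--Stein component
\[ Q_S=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}\,\E[Q\mid\sigma_{S'}] . \]
These components are orthogonal and sum to $Q$, so $\E|Q|^2=\sum_S\E|Q_S|^2$. Each monomial depends on at most $2n$ permutations, so $Q_S=0$ when $|S|>2n$.

Fix $S$ with $|S|\le2n$. Since $D-1=(2n+1)(n+1)+2n$, each link $e$ has an interval $I_e$ of $n+1$ interior layers that avoids $S$. For $(e,t)\in S$ put $\omega_{e,t}=\sigma_{e,t}$ if $t$ precedes $I_e$, and $\omega_{e,t}=\sigma_{e,t}\sigma_{e,D}^{-1}$ otherwise. The tuple $\omega$ is uniformly distributed. We claim that for every $g$-tame monomial $\mu$ and every $S'\subseteq S$, the value $\E[\mu\mid\sigma_{S'}]$ is a function of $(x,\omega)$ that is tame in $x$ for each $\omega$.

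To see this, choose in each link a layer $t_e\in I_e$ in which $\mu$ touches no block. Put $\tau_{e,t}=\sigma_{e,t}$ for $t\le t_e$ and $\tau_{e,t}=\sigma_{e,t}\sigma_{e,D}^{-1}$ for $t>t_e$. Then $\tau_{e,0}$ and $\tau_{e,D}$ are the identity. The other $\tau_{e,t}$ are independent and uniform, and they agree with $\omega$ on $S$.

Consider the node in position $w$ of a layer $t\ne t_e$ with $t<D$. It chooses position $\tau_{e,t+1}\tau_{e,t}^{-1}(w)$. Its colour vector is $A_e(\tau_{e,t}^{-1}w)$ if $t<t_e$, and $Y_e(\tau_{e,t}^{-1}w)$ if $t>t_e$. So for fixed $\tau$, a touched node $v$ that is not a sink contributes to $\mu$ a sign times $\chi_{\alpha_v}$ of one cell. A touched sink contributes a function of its own cell. Thus $\mu$ is tame in $x$ for fixed $\tau$. Averaging over the $\tau_{e,t}$ outside $S'$ proves the claim.

It follows that $Q_S=F_S(x,\omega)$, where each $F_S(\cdot,\omega)$ is tame. Let $q$ be the concatenation of the vectors $\sqrt{\Pr[\omega]}\,F_S(\cdot,\omega)$ over all $S$ and $\omega$. Then $|q(x)|^2=\E|Q|^2$. The claim for $S=\emptyset$ shows that $\E P_v$ agrees with a tame function $\bar P_v$.
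\end{proof}

\begin{definition}[Signed urns]
Let $R$ be a set of $\rho\ge2n$ non-root cells, and let $\nu:\F_2^c\to\mathbb Z$ have total $\rho$. Put $\hat\nu(\alpha)=\sum_y\nu(y)\chi_\alpha(y)$. We define a linear functional $\U_{R,\nu}$ on the functions of degree at most $2n$ of the cells in $R$. For distinct $v_1,\dots,v_k\in R$ and nonzero $\alpha_1,\dots,\alpha_k$, set
\[ \U_{R,\nu}\Big[\prod_{j=1}^k\chi_{\alpha_j}(x(v_j))\Big]=\frac{(\rho-k)!}{\rho!}\sum_\pi\prod_{J\in\pi}(-1)^{|J|-1}(|J|-1)!\;\hat\nu\Big(\sum_{j\in J}\alpha_j\Big), \]
where $\pi$ ranges over the partitions of $[k]$.
\end{definition}

If $\nu\ge0$, then $\U_{R,\nu}$ is the expectation when $R$ is filled with the multiset $\nu$ in uniformly random order. This is M\"obius inversion on the partition lattice. In general, its value on a function of degree $k$ is a polynomial of degree at most $k$ in $\nu$. We write $\delta_y$ for the multiset consisting of one copy of $y$.

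\begin{definition}[The functionals $\Lambda_{x,R}$]
A \emph{zone system} $R$ picks in each link $e$ a set $R_e$ of spare cells with $r\le|R_e|\le2r$. Given a pattern $x$, let $\nu_e$ be the multiset of values in the end bag of $e$, minus the multiset of values in layer $0$ outside $R_e$. Its total is $|R_e|$. The functional $\Lambda_{x,R}$ acts on functions of degree at most $2n$. It fixes all cells outside the zones as in $x$, and applies $\U_{R_e,\nu_e}$ to each zone.
\end{definition}

We need two properties of these functionals.
\begin{enumerate}
\item[(P1)] If all $\nu_e\ge0$, then $\Lambda_{x,R}$ is an average of evaluations at balanced patterns.
\item[(P2)] The function $x\mapsto\Lambda_{x,R}f$ has degree at most that of $f$, and it is tame if $f$ is.
\end{enumerate}
The first is immediate. For the second, note that $\hat\nu_e(\alpha)$ is a signed sum of terms $\chi_\alpha(x(v))$. So the defining formula only moves characters to other cells and merges disjoint groups of them. This creates no new subfamily sum.

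The next lemma reduces every pattern to patterns with few non-blank cells and with nonnegative urns. Put $M_0=2^{2n+1}(2W+1)^{2n}$.

\begin{lemma}[Interpolation]\label{interp}
Let $F$ have degree at most $2n$, let $R$ be a zone system, and let $x$ be a pattern.
\begin{enumerate}
\item[(a)] $F(x)$ is a signed sum of at most $M_0$ values $F(x'')$, where $x''$ has at most $r$ non-blank cells in each bag and all its $\nu_e$ are nonnegative.
\item[(b)] If the root is the only cell of value $0$ in $x$, we may instead require the same of each $x''$. The conclusion of (a) then holds with the single exception that $\nu_{\rt}(0)=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a set $J$ of non-root cells, let $x_J$ agree with $x$ on $J$ and be blank on the other non-root cells. By the degree bound and M\"obius inversion,
\[ F(x)=\sum_{|J|\le2n}\ \sum_{J'\subseteq J}(-1)^{|J\setminus J'|}F(x_{J'}). \]
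This sum has at most $(2W+1)^{2n}$ terms. Fix one of the patterns $x'=x_{J'}$.

Let $V$ be the list that contains the value of each non-blank non-root cell of $x'$ twice. In case (a), add one more $0$ to $V$. Choose $2n+1$ disjoint groups of blank cells, each having $|V|$ cells in each of $B_1,\dots,B_L$. For $I\subseteq[2n+1]$, obtain $x^I$ from $x'$ by writing $V$ into every bag of every group in $I$. A function of at most $2n$ cells ignores some group, so $\sum_I(-1)^{|I|}F(x^I)=0$. Hence $F(x')$ is a signed sum of fewer than $2^{2n+1}$ values $F(x^I)$ with $I\neq\emptyset$.

Consider such a pattern $x^I$. Each bag has at most $2n+(2n+1)(4n+1)\le r$ non-blank cells. Therefore $\nu_e(*)\ge|R_e|-r\ge0$. Now let $y\ne*$ occur in exactly $m$ non-root cells of $x'$. The end bag of $e$ contains $y$ at least $2m$ times, and at least $2m+1$ times if $y=0$ in case (a). Layer $0$ contains $y$ in at most $m$ spare cells, and possibly at $e$ itself. The latter requires $m\ge1$ or $y=0$. So $\nu_e(y)\ge0$, except when $y=0$ in case (b). In that case only the root has value $0$, so $\nu_{\rt}(0)=-1$ and $\nu_e(0)=0$ for all other $e$.
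\end{proof}

\begin{lemma}\label{design}
If $x$ has no $0$ in $B_L$, then $\Lambda_{x,R}|q|^2=-1$ for every zone system $R$.
\end{lemma}
\begin{proof}
Let $f$ be the left side of \eqref{identity}. It has degree at most $2n$. By (P2) we may apply Lemma~\ref{interp}(a) to the function $x\mapsto\Lambda_{x,R}f$, and then (P1) shows that this function is identically zero. The functional $\Lambda_{x,R}$ fixes the cells of $B_L$, so it annihilates the sum over $v$ in \eqref{identity}. It also maps $1$ to $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{special}}

We study patterns in which the value $0$ has spread from the root as far as $B_i$ and no further.

\begin{definition}[States]
For $0\le i<L$, an \emph{$i$-state} is a pair $(x,R)$ with the following properties.
\begin{enumerate}
\item All cells of the zones are blank in $x$.
\item Every bag has at most $2r$ non-blank cells. For $j>i$, the bag $B_j$ has at most $r$ of them and contains no $0$.
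\item For every link, $\nu_e=(|R_e|+\varepsilon_e)\delta_*-\varepsilon_e\delta_0$. Here $\varepsilon_e=1$ if $e\in B_i$ and $x(e)=0$, and $\varepsilon_e=0$ otherwise.
\end{enumerate}
Let $m_i$ be the maximum of $|\Lambda_{x,R}\,q|^2$ over all $i$-states.
\end{definition}

The pattern that is blank except at the root gives a $0$-state. In any state, a link with $\varepsilon_e=0$ is balanced and its urn leaves its zone blank. Conversely, a balanced link whose end bag has at most $2r$ non-blank cells has at least $b-1-2r\ge2r$ blank spare cells. Any $r$ to $2r$ of them can serve as its zone, and the choice does not affect the functional.

\begin{lemma}[Growth]\label{growth}
For $0\le i\le L-2$ we have $m_{i+1}\ge2(m_i+1)$.
\end{lemma}

\begin{proof}
Let $(x,R)$ be an $i$-state, and fix a set $O$ of $r$ blank cells of $B_{i+1}$. Let $w$ stand for the contents of the zones $R_e$ with $e\in B_i$, and let $z$ stand for the contents of $O$. Write $x[w,z]$ for $x$ with these contents inserted. Define $G(w,z)$ in the same way as $\Lambda_{x[w,z],R}\,q$, but apply the urns only in the links $e\in B_{i+1}$ and fix all other cells. As in (P2), $G$ has degree at most $n$. If $z$ is all blank, these urns leave their zones blank, so $G(w,z)=q(x[w,z])$.

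For an integer $K$, define
\begin{align*}
H_K(w)&=\U_{O,\,(r-K)\delta_*+K\delta_0}\,[G(w,\cdot)],\\
\mathcal E_K&=\bigotimes_{e\in B_i}\U_{R_e,\,(|R_e|-K+\varepsilon_e)\delta_*+(K-\varepsilon_e)\delta_0},\\
h(K)&=\mathcal E_K|H_K|^2-|\mathcal E_KH_K|^2 .
\end{align*}
Each cell to which an urn is applied contributes at most $1$ to the degree in $K$. So $h$ is a polynomial of degree at most $2n$.

Suppose $1\le K\le r$. Then all these urns are nonnegative. They write $0$ into $K$ random cells of $O$, and into $K-\varepsilon_e$ random cells of $R_e$ for each $e\in B_i$. This balances every link $e\in B_i$. In a link $e\in B_{i+1}$ whose cell $e$ has changed from $*$ to $0$, it adds $\delta_*-\delta_0$ to $\nu_e$. No other link is affected. Choose new blank zones in the links $e\in B_i$. Then every outcome $x[w,z]$ is an $(i+1)$-state, and the value of its functional on $q$ is $G(w,z)$. Thus $|G(w,z)|^2\le m_{i+1}$ for every outcome. Since $h(K)$ is the variance of an average of $G$, we get $0\le h(K)\le m_{i+1}$.

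Now let $K=0$. Then $H_0(w)$ is $q$ evaluated at $x$ with $w$ inserted, and $\mathcal E_0$ applies exactly the urns that $\Lambda_{x,R}$ applies in the links $e\in B_i$. The other urns of $\Lambda_{x,R}$ change nothing. By Lemma~\ref{design},
\[ h(0)=\Lambda_{x,R}|q|^2-|\Lambda_{x,R}\,q|^2=-1-|\Lambda_{x,R}\,q|^2 . \]
Lemma~\ref{markov} gives $1+|\Lambda_{x,R}\,q|^2\le m_{i+1}/2$.
\end{proof}

The missing character $g$ is used only in the next lemma. It lets us replace the zeros of a state by nonzero values, which do not have to be traced back to the root.

\begin{lemma}[Bounded growth]\label{bounded}
We have $m_{L-1}\le(2^cM_0)^2\,m_0$.
\end{lemma}

\begin{proof}
Let $(x,R)$ be an $(L-1)$-state. The link of the root is balanced, so we may assume that $|R_{\rt}|=2r$. By (P2), the function $F(x')=\Lambda_{x',R}\,q$ is tame.

For $y\in\F_2^c$, let $x^y$ be $x$ with every $0$ outside the root replaced by $y$. This changes no cell of $B_L$. By tameness, $y\mapsto F(x^y)$ is a linear combination of characters $\chi_\alpha$ with $\alpha\ne g$. It is therefore orthogonal to $\chi_g$, which means that
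\[ F(x)=-\sum_{y\ne0}\chi_g(y)F(x^y). \]
Apply Lemma~\ref{interp}(b) to each $x^y$. This writes $F(x)$ as a signed sum of at most $2^cM_0$ values $F(x'')$. It remains to show that $|F(x'')|\le\sqrt{m_0}$ for each of them.

In $x''$ the urn of the root has the form $\nu'+(m+1)\delta_*-\delta_0$. Here $\nu'\ge0$ is supported outside $\{0,*\}$ and has total at most $r$, and $m=2r-\sum_y\nu'(y)$ lies between $r$ and $2r$. Place the multiset $\nu'$ in uniformly random cells of $R_{\rt}$, and let $R'$ be the set of the $m$ remaining cells. For $0\le K\le m$ we have
\[ \U_{R_{\rt},\,\nu'+(m-K)\delta_*+K\delta_0}=\E\,\big[\U_{R',\,(m-K)\delta_*+K\delta_0}\big], \]
where the expectation is over the placement. On any function of degree at most $2n$, both sides are polynomials in $K$ of degree at most $2n\le m$. So the identity also holds at $K=-1$.

All other urns of $x''$ are nonnegative, and filling their zones balances their links. Fix such fillings and a placement of $\nu'$. Make the cells of $R'$ blank and take $R'$ as the zone of the root. Choose blank zones in the other links. The result is a $0$-state. Hence $\Lambda_{x'',R}$ is an average of functionals of $0$-states, and $|F(x'')|\le\sqrt{m_0}$ by convexity.
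\end{proof}

Lemma~\ref{growth} gives $m_{L-1}>2^{L-1}m_0$. For large $n$ we have $2W+1\le n^6$, and so
\[ 2\log(2^cM_0)\le 8n+2+24n\log n\le L-1 . \]
Lemma~\ref{bounded} then gives $m_{L-1}\le2^{L-1}m_0$. This contradiction proves Theorem~\ref{special}. \qed

\section{A sharper bound for Polynomial Calculus}

We now prove Theorem~\ref{pc}. The base formula, its special degree bound and the random pairing of variables follow \cite{mouli}, with small changes. The new ingredient is a keyed substitution under which each block touched by a quadratic term costs a factor $1/n$ in probability, rather than a constant factor. It is built from the powering construction of small-bias sets \cite{aghp}. Fix a field of characteristic other than $2$, and let $n$ be a large power of two.

\subsection{The tautology}

\begin{definition}[$\OP_{n,\ell}$]
For $v\in[n]$, block $v$ consists of variables $x_{v,u,l}$ with $u\in[n]$ and $l\in[\ell]$, and of $\log n$ bits encoding a pointer $y_v\in[n]$. Write $X_{v,u}=\bigvee_l x_{v,u,l}$, read as ``$u$ is below $v$''. The clauses are
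\[ \text{(V)}\ \ (y_v\ne u)\vee X_{v,u},\qquad \text{(T)}\ \ \neg x_{v,u,l}\vee\neg x_{u,w,l'}\vee X_{v,w},\qquad \text{(I)}\ \ \neg x_{v,v,l}, \]
for all values of the indices, with $u\notin\{v,w\}$ in (T).

A monomial $t$ \emph{covers} $w$ if, for some $v$, it contains $x_{v,w,l}$ for all $l$. Let $\tau(t)$ be the set of all $w$ such that $t$ covers $w$ or touches block $w$.
\end{definition}

We use two known arguments. Our statements differ slightly from the published ones, so the appendix proves them.

\begin{lemma}[after {\cite[Theorem 2]{mouli}}]\label{opdeg}
Every PC refutation of $\OP_{n,\ell}$ contains a monomial $t$ with $|\tau(t)|\ge n-2$.
\end{lemma}

\begin{lemma}[after {\cite[Lemma 3.6]{sok}}]\label{normal}
Take a PC refutation of a CNF on $N$ variables. Suppose $T$ contains every product of two monomials, equal or not, from a common line. Then the CNF has a refutation with at most $(N+1)|T|^2$ distinct monomials, each of which is a member of $T$ times a divisor of a member of $T$.
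\end{lemma}

Set $\ell=8\log n$, and list the variables of block $v$ as $z_{v,1},\dots,z_{v,m}$, where $m=n\ell+\log n$. Let $k$ be least with $2^k\ge m^2$, and let $\mathrm{Tr}:\F_{2^k}\to\F_2$ be the trace.

\begin{definition}[$\OP_n^*$]
The formula $\OP_n^*$ is the following keyed substitution of $\OP_{n,\ell}$. The key of block $v$ is a pair $(\beta_v,\eta_v)\in\F_{2^k}^2$, written in an $\F_2$-basis. The data variables are $z'_{v,1},\dots,z'_{v,m}$, and
\[ z_{v,a}=z'_{v,a}\oplus\mathrm{Tr}(\eta_v\beta_v^{\,a}). \]
\end{definition}

This formula has width $O(\log n)$ and $N=n(m+2k)=\Theta(n^2\log n)$ variables.

\subsection{Proof of Theorem~\ref{pc}}

For the upper bound we use St{\aa}lmarck's refutation \cite{stal}. Put $C_j(v)=\bigvee_{u\le j}X_{v,u}$. Resolving the clauses (V) on the pointer bits gives $C_n(v)$ for all $v$. Suppose we have $C_j(v)$ for all $v\le j$. Then (I) gives $C_{j-1}(j)$. For $v<j$, this clause and (T) give $\neg x_{v,j,l}\vee C_{j-1}(v)$ for each $l$, and resolving with $C_j(v)$ gives $C_{j-1}(v)$. We end with the empty clause $C_0(1)$. Every clause touches at most two blocks, so Lemma~\ref{keyed} gives a refutation of $\OP_n^*$ of length $n^{O(1)}$.

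For the lower bound, suppose $\OP_n^*$ has a PC refutation of size $S\le n^{n/20}$. Let $T$ be the set of products of two monomials from a common line, so that $|T|\le n^{n/10}$.

\paragraph{Few touched blocks.}
Fix the $\beta_v$ independently and uniformly at random, and substitute
\[ z'_{v,a}=z_{v,a}\cdot(-1)^{\mathrm{Tr}(\eta_v\beta_v^a)} . \]
The map $\gamma\mapsto(-1)^{\mathrm{Tr}(\eta_v\gamma)}$ is a group isomorphism from $\F_{2^k}$ to the monomials in the bits of $\eta_v$. So the substitution sends monomials to monomials, up to sign.

Consider $t\in T$. Suppose it contains $z'_{v,a}$ exactly for $a$ in a nonempty set $A$, and that its part in the bits of $\eta_v$ corresponds to $\gamma$. The image of $t$ is free of $\eta_v$ only if $\sum_{a\in A}\beta_v^a=\gamma$. This is a nonconstant equation of degree at most $m$ in $\beta_v$, so it holds with probability at most $m/2^k\le1/n$. These events are independent for different $v$. Since $|T|n^{-n/8}<1$, we can fix the $\beta_v$ so that every image free of all $\eta$ bits touches fewer than $n/8$ blocks. Let $T'$ be the set of these images.

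Write each line as $\sum_\mu\mu P_\mu$, where $\mu$ ranges over monomials in the $\eta$ bits and $P_\mu$ is a polynomial in the $z_{v,a}$. Each axiom has become a polynomial in the $\eta$ bits times an axiom of $\OP_{n,\ell}$, so its components $P_\mu$ are scalar multiples of that axiom. Linear combinations act on each component separately. Multiplication by a variable permutes the components and multiplies them by a sign or by one $z_{v,a}$. So the components form a PC refutation of $\OP_{n,\ell}$. In it, the product of two monomials from a common line lies in $T'$.

By Lemma~\ref{normal}, $\OP_{n,\ell}$ has a refutation with at most $(N+1)n^{n/5}$ distinct monomials, each touching fewer than $n/4$ blocks.

\paragraph{Few covered vertices.}
For each $(v,w)$, split the variables $x_{v,w,l}$ into $\ell/2$ pairs. Independently for each pair, take a new variable $\xi$ and replace the pair by one of $(\xi,\text{false})$, $(\text{false},\xi)$, $(\xi,\xi)$, chosen uniformly. The disjunction of the pair always becomes $\xi$. So we obtain a refutation of $\OP_{n,\ell/2}$, and no monomial touches a new block.

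Whichever variables of the pair a monomial contains, its image contains $\xi$ with probability at most $2/3$, because $\xi^2=1$. Hence the image covers a given $w$ with probability at most $n(2/3)^{4\log n}\le1/n$, independently for different $w$. It covers at least $n/2$ vertices with probability at most $2^nn^{-n/2}$. Since $(N+1)n^{n/5}\,2^nn^{-n/2}<1$, there is an outcome in which every monomial covers fewer than $n/2$ vertices. Then $|\tau(t)|<3n/4$ for every monomial $t$, contradicting Lemma~\ref{opdeg}. \qed

\appendix
\section{Proofs of the two borrowed lemmas}

\begin{proof}[Proof of Lemma~\ref{opdeg}]
We use the reduction operators of \cite{ar,gl} in the manner of \cite{mouli}. For $J\subsetneq[n]$, let $I_J$ be the ideal of polynomials that vanish on all $\pm1$ assignments satisfying (T), (I), and the clauses (V) with $v\in J$. Fix a monomial order on the polynomial ring. Call a monomial \emph{$J$-standard} if it is not the leading monomial of a member of $I_J$. Divisors of $J$-standard monomials are $J$-standard, and $J$-standard monomials are $J'$-standard for $J'\subseteq J$.

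Let $R_J(P)$ be the unique combination of $J$-standard monomials that is congruent to $P$ modulo $I_J$. For monomials with $\tau(t)\ne[n]$, put $R(t)=R_{\tau(t)}(t)$, and extend $R$ linearly.

Let $\tau(t)\subseteq J$ and $j\notin J$. Define a restriction $\rho$ that makes $j$ the least element, as follows.
\begin{itemize}
\item Set all variables of block $j$ to false.
\item For each $v\ne j$, set to true one variable $x_{v,j,l}$ that does not occur in $t$.
\item For each $v\in J\setminus\tau(t)$, set $y_v=j$.
\end{itemize}
This sets no variable of $t$. Overwriting by $\rho$ turns a solution of the clauses for $\tau(t)$ into a solution of the clauses for $J$. Indeed, a clause (T) is satisfied by $\rho$ if it mentions $j$ and is unchanged otherwise, and (I) and (V) are immediate.

Hence $t-R_J(t)|_\rho$ lies in $I_{\tau(t)}\subseteq I_J$. All monomials of $R_J(t)|_\rho$ are $J$-standard, so uniqueness gives
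\[ R(t)=R_J(t)|_\rho=R_J(t). \]
In particular, $R(t)$ contains no variable set by $\rho$. Taking $J=\tau(t)$ and letting $j$ vary, we see that $\tau(t')\subseteq\tau(t)$ for every monomial $t'$ of $R(t)$.

Now suppose that all monomials of a refutation have $|\tau(t)|\le n-3$. We show that $R$ maps every line to $0$. For an axiom, $R$ agrees with $R_J$, where $J$ consists of the at most three vertices named in the clause. So $R$ maps the axiom to $0$. Linear combinations are immediate.

For multiplication by a variable $z$, let $t$ be a monomial of the premise. Let $J$ be $\tau(t)$ together with the at most two vertices named by $z$. Then $J\neq[n]$, and $J$ contains $\tau(zt)$ and $\tau(zt')$ for every monomial $t'$ of $R(t)$. Therefore
\[ R(zt)=R_J(zt)=R_J(zR(t))=R(zR(t)). \]
By linearity, $R(P)=0$ implies $R(zP)=0$. But $R(1)=1$, because (T) and (I) are satisfiable. This is a contradiction.
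\end{proof}

\begin{proof}[Proof of Lemma~\ref{normal}]
By induction we derive $tP$ for every line $P$ and every monomial $t$ of $P$. All these polynomials have their monomials in $T$. Besides linear combinations, we only multiply polynomials whose monomials lie in $T$ by members of $T$, one variable at a time in a fixed order. This gives the stated bounds.

One $t$ per line suffices, since $t'P=(tt')\cdot tP$ and $tt'\in T$. For an axiom take $t=1$. If $P=zP'$, then $tP=(tz)P'$ has already been derived.

Let $P=aP'+bP''$, where we may assume that $a$, $b$, $P$, $P'$ and $P''$ are nonzero. If $P'$ and $P''$ share a monomial $s$, derive $sP=a\,sP'+b\,sP''$. Then multiply by $st\in T$, where $t$ is a monomial of $P$. If they share none, there is no cancellation. Monomials $t'$ of $P'$ and $t''$ of $P''$ then both occur in $P$, so $t't''\in T$, and we derive $t'P=a\,t'P'+b\,(t't'')\,t''P''$.

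For the last line, $tP=1$.
\end{proof}

\end{document}
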